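\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
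\newcommand{\cW}{\mathcal{W}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{A Short Proof of Weak Uniqueness\\ for McKean--Vlasov SDEs with Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hammersley, \v{S}i\v{s}ka and Szpruch proved uniqueness in joint law for McKean--Vlasov stochastic differential equations (SDEs) with common noise, an invertible private diffusion coefficient, and a drift that is measurable in the path and Lipschitz in the measure for the total variation distance. Their proof uses a specially designed optimal transport problem and its dual. This note gives an elementary proof under the same hypotheses. After the drift is removed, any two solutions can be realised with the same state process, so that they differ only through their Girsanov densities. These densities solve one scalar equation, and It\^o's isometry and Gronwall's lemma show that they are equal. The argument also shows that the flow of conditional laws is determined by its initial value and the common noise.
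\end{abstract}

\section{Introduction}

Stochastic differential equations whose coefficients depend on the law of the solution go back to McKean \cite{McKean}. They describe a typical member of a large population of weakly interacting particles. A noise that acts on the whole population does not average out, and in its presence the law must be replaced by a conditional law. This note is about uniqueness for the resulting equation when the drift has no regularity in the state.

Write $I:=[0,\infty)$ and $\cC:=C(I;\bR^d)$, and let $\cW$ be Wiener measure on $\cC$. The space $\cP(\cC)$ of Borel probability measures on $\cC$ carries the weak topology, and $\dtv(m,m'):=\sup_A|m(A)-m'(A)|$. Laws and conditional laws are denoted by $\Law$, the natural filtration of a process $Y$ by $\bF^Y=(\cF^Y_t)_{t\in I}$, and $\cE(M):=\exp(M-\frac12\langle M\rangle)$. Conditioning on a process means conditioning on its entire path. The equation is
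\begin{equation}\label{eq:mkv}
\begin{split}
X_t&=\xi+\int_0^t b(s,X,\mu_s)\,ds+\int_0^t\sigma(s,X)\,dW_s+\int_0^t\rho(s,X)\,dB_s,\\
\mu_t&=\Law(X_{\cdot\wedge t}\,|\,\cF^{B,\mu}_t).
\end{split}
\end{equation}
The private noise $W$ has dimension $d$ and the common noise $B$ has any finite dimension. The coefficients are Borel and progressive; in particular, at time $t$ they depend on a path $x$ only through $x_{\cdot\wedge t}$. The matrix $\sigma(t,x)$ is always assumed invertible.

The main theorem of Hammersley, \v{S}i\v{s}ka and Szpruch \cite[Theorem 3.3]{HSS} is the following.

\paragraph{Key Result: See Theorem \ref{thm:main}.}
If the equation without drift has a unique strong solution, and $\theta:=\sigma^{-1}b$ is bounded and $\dtv$-Lipschitz in the measure, then weak solutions of \eqref{eq:mkv} are unique in joint law.
\medskip

The proof in \cite{HSS} writes the two measure flows as functions of $B$ and a uniform random variable. It then takes an optimal coupling of the solutions for a cost that may be infinite, estimates the optimal cost on a short interval through Kantorovich duality, and iterates in time.

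The proof given here takes the Girsanov density $Z$ as the unknown. Under a measure that removes the drift, $X$ is a fixed function of $\xi$, $B$ and a Brownian motion $V$ that is independent of $(\xi,B,\mu)$. All that remains of \eqref{eq:mkv} is
\begin{equation}\label{eq:closed}
Z_t=1+\int_0^tZ_s\,\theta(s,X,\mu_s)\cdot dV_s,\qquad
\mu_t(A)=\E[Z_t\1_A(X_{\cdot\wedge t})\,|\,B,\mu].
\end{equation}
The second relation is linear in $Z$, so the distance between two densities bounds the total variation distance between their flows. The first relation is then a Lipschitz equation in $L^2$, and It\^o's uniqueness argument applies. Since \eqref{eq:closed} contains no integral against $B$, the paths of $B$ and of both flows can be treated as known at time zero. For this reason the coupling of the flows need be neither optimal nor adapted.

The earlier work behind this argument falls into two groups. The first concerns equations without common noise. Uniqueness for drifts of this kind was proved by Jourdain \cite{Jourdain}, Mishura and Veretennikov \cite{MV}, Campi and Fischer \cite{CF} and Lacker \cite{Lacker}. The idea of representing two solutions by Girsanov transformations of one driftless process is used in \cite{MV,Lacker}, and was carried over to common noise in \cite{HSS}. Lacker's short proof concludes with relative entropy and Pinsker's inequality, which are not needed here.

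The second group concerns conditional laws. Representing them by weights, as in \eqref{eq:closed}, is classical in filtering. Mean square estimates of such weights are used, for coefficients that are Lipschitz in the state, by Kurtz and Xiong \cite{KX} and by Buckdahn, Li and Ma \cite{BLM}. Gluing two solutions along a shared input is the device of Yamada and Watanabe \cite{YW}, which Carmona, Delarue and Lacker \cite{CDL} apply to random measure flows. For other recent results on irregular equations with common noise, see Crowell \cite{Crowell} on existence, and Cardaliaguet and Jourdain \cite{CJ} on additive noise with interaction through the conditional mean.

To summarise, the theorem is that of \cite{HSS} and each of the tools is known. The contribution is the reduction of the theorem to a single Gronwall inequality, \eqref{eq:gronwall} below, valid on every bounded interval. No result of \cite{HSS} is assumed, and the existence and SPDE results of that paper are not discussed.

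\subsection{Definitions of Solutions}

Filtrations are completed, and are made right-continuous when stochastic calculus is used; neither operation affects the Brownian property. A process $Y$ is \emph{compatible} with $Y'$ if every square integrable $\bF^{Y'}$ martingale is an $\bF^{Y,Y'}$ martingale. The notion of solution is that of \cite[Definition 1.4]{HSS}.

\begin{definition}[Weak Solution]\label{def:weak}
Let $(\Omega,\cF,\bF,\bP)$ carry $\bF$ Brownian motions $B$ and $W$ and an $\cF_0$ measurable vector $\xi$, these three being independent. Let $X$ and $\mu$ be adapted processes with values in $\bR^d$ and $\cP(\cC)$. The tuple $(X,\mu,B,W,\xi)$ is a \emph{weak solution} if:
\begin{enumerate}[i)]
\item $|b(s,X,\mu_s)|+|\sigma(s,X)|^2+|\rho(s,X)|^2$ is a.s.\ locally integrable in $s$;
\item $X$ is compatible with $(B,\mu)$, and $(X,\mu)$ with $(B,W,\xi)$;
\item $(W_r-W_s)_{r\in[s,t]}$ is independent of $\cF^{B,\mu}_t\vee\cF^X_s$ whenever $s\le t$;
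\item both lines of \eqref{eq:mkv} hold.
\end{enumerate}
\end{definition}

Conditions ii) and iii) are used only to show that the whole path of $(B,\mu)$ may be revealed at time zero. Part (a) of the next statement is also contained in \cite[Proposition 1.6]{HSS}.

\begin{proposition}\label{prop:env}
Every weak solution has the following properties.
\begin{enumerate}[(a)]
\item $\mu_t=\Law(X_{\cdot\wedge t}\,|\,B,\mu)$ for each $t\in I$.
\item $W$ is a Brownian motion for the filtration $\bH$ given by $\cH_t:=\cF^{B,\mu}_\infty\vee\cF^X_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $G\in\cF^{B,\mu}_\infty$. The bounded martingale $M_t:=\bP(G\,|\,\cF^{B,\mu}_t)$ converges to $\1_G$, and by ii) it is an $\bF^{X,B,\mu}$ martingale. Hence, for Borel $A\subset\cC$,
\[
\E[\1_G\1_A(X_{\cdot\wedge t})]=\E[M_t\1_A(X_{\cdot\wedge t})]=\E[M_t\,\mu_t(A)]=\E[\1_G\,\mu_t(A)].
\]

(b) Letting $t\to\infty$ in iii) shows that $W_r-W_s$ is independent of $\cH_s$ for $r\ge s$. To see that $W$ is $\bH$ adapted, let $\chi^n_s$ be the indicator of $\{|\sigma^{-1}(s,X)|+|\rho(s,X)|\le n\}$. By \eqref{eq:mkv},
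\[
\int_0^t\chi^n\,dW=\int_0^t\chi^n\sigma^{-1}\,dX-\int_0^t\chi^n\sigma^{-1}b\,ds-\int_0^t\chi^n\sigma^{-1}\rho\,dB.
\]
The right side is $\cH_t$ measurable (Lemma \ref{lem:int}), and the left side tends to $W_t$ in $L^2$.
\end{proof}

By (a), $\mu_t$ is a.s.\ the image of $\Law(X\,|\,B,\mu)$ under $x\mapsto x_{\cdot\wedge t}$. So $\mu$ has a continuous version, which is used from now on, as it is in \cite{HSS}. The measure $\mu_0$ lives on constant paths and is identified with $\Law(\xi\,|\,B,\mu)$.

\section{Uniqueness in Joint Law}

Fix a probability measure $\lambda$ on $\bR^d$. All solutions considered have $\Law(\xi)=\lambda$. The hypotheses are those of \cite[Assumption 3.1]{HSS}.

\begin{assumption}\label{ass}
There are constants $K$ and $L$ such that $\theta:=\sigma^{-1}b$ satisfies
\[
|\theta(t,x,m)|\le K,\qquad|\theta(t,x,m)-\theta(t,x,m')|\le L\,\dtv(m,m')
\]
for all values of the arguments. Moreover, the equation
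\begin{equation}\label{eq:driftless}
dX_t=\sigma(t,X)\,dW_t+\rho(t,X)\,dB_t,\qquad X_0=\xi,
\end{equation}
has a unique strong solution.
\end{assumption}

The last condition has its usual meaning \cite[Chapter IV, \S1]{IW}. It provides a measurable map $F$ such that every solution of \eqref{eq:driftless}, on any filtered space, is a.s.\ equal to $F(\xi,W,B)$, and this process is adapted to the completed filtration of $(\xi,W,B)$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. If $\mu_0$ has the same law in two weak solutions of \eqref{eq:mkv}, then so does $(X,\mu,B,W,\xi)$. In particular, all weak solutions in which $\xi$ is independent of $(B,\mu)$ have the same joint law, since $\mu_0=\lambda$ for each of them.
\end{theorem}

\begin{remark}
The second assertion is Theorem 3.3 of \cite{HSS}. The statement there leaves the initial data implicit; the common law of $\xi$ and its independence of $(B,\mu)$ enter through Definition 3.4 and Lemma 3.5 of that paper. Some condition on $\mu_0$ is necessary. If $b=0$, $\rho=0$, $\sigma$ is the identity and $X=\xi+W$, then both $\mu_t=\Law(X_{\cdot\wedge t})$ and $\mu_t=\Law(X_{\cdot\wedge t}\,|\,\xi)$ satisfy Definition \ref{def:weak}, and they differ unless $\xi$ is constant.
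\end{remark}

\subsection{Auxiliary Lemma}

The following lemma derives \eqref{eq:closed}. The change of measure is the standard one, used also in \cite[Lemma 3.5]{HSS}.

\begin{lemma}[Removal of the Drift]\label{lem:ref}
Let Assumption \ref{ass} hold. Given a weak solution and $T<\infty$, set
\[
\theta_t:=\theta(t,X,\mu_t)\1_{\{t\le T\}},\qquad V:=W+\int_0^\cdot\theta_s\,ds,\qquad Z:=\cE\Big(\int_0^\cdot\theta_s\cdot dV_s\Big).
\]
Then $d\bQ:=Z_T^{-1}\,d\bP$ defines a probability measure, under which:
\begin{enumerate}[(a)]
\item $(B,\mu)$ has the same law as under $\bP$, and $\Law(\xi,V\,|\,B,\mu)=\mu_0\otimes\cW$;
\item $\mu_t(A)=\E_\bQ[Z_t\1_A(X_{\cdot\wedge t})\,|\,B,\mu]$ for $t\le T$ and Borel $A\subset\cC$;
\item $X=F(\xi,V,B)$ on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $Z^{-1}=\cE(-\int_0^\cdot\theta_s\cdot dW_s)$. By Proposition \ref{prop:env}(b), Girsanov's theorem (Theorem \ref{thm:girsanov}) applies in $\bH$ as well as in $\bF$. The density is the same in both cases (Lemma \ref{lem:int}).

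In $\bH$, the theorem says that $\bQ=\bP$ on $\cH_0$ and that, under $\bQ$, $V$ is an $\bH$ Brownian motion and hence independent of $\cH_0$. As $(\xi,B,\mu)$ is $\cH_0$ measurable and $\mu_0=\Law(\xi\,|\,B,\mu)$, this gives (a). It also makes $Z$ an $\bH$ martingale under $\bQ$. For $G\in\cF^{B,\mu}_\infty\subset\cH_0$, Proposition \ref{prop:env}(a) therefore yields
\[
\E_\bQ[Z_t\1_A(X_{\cdot\wedge t})\1_G]=\E_\bP[\1_A(X_{\cdot\wedge t})\1_G]=\E_\bP[\mu_t(A)\1_G]=\E_\bQ[\mu_t(A)\1_G],
\]
which is (b).

In $\bF$, the theorem applied to $(W,B)$ says that $(V,B)$ is a Brownian motion under $\bQ$. So $X$ solves \eqref{eq:driftless} on $[0,T]$ with inputs $(\xi,V,B)$. The finite horizon causes no difficulty: the $\bQ$-laws of $(X,V,B)|_{[0,T]}$ are consistent as $T$ varies, so by Kolmogorov's extension theorem they are restrictions of the law of a solution of \eqref{eq:driftless} on $I$. That solution is given by $F$, and since $F$ is adapted, (c) follows.
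\end{proof}

\subsection{Proof of the Uniqueness Theorem}

\paragraph{Proof Outline.}
Step 1 realises both solutions with the same $(\xi,V,B)$, and hence the same $X$. Step 2 shows that their densities agree. Step 3 undoes the change of measure.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Label the two solutions $i=1,2$, fix any $T<\infty$, and let $\bQ^i$ be the measures given by Lemma \ref{lem:ref}.

\medskip\noindent\emph{Step 1.}
In each solution $\mu_0$ is $\cF_0$ measurable, and so independent of $B$. Thus $(B,\mu_0)$ has the same law in both. On a new probability space, with measure $\bQ$ and expectation $\E$, sample in turn:
\begin{itemize}
\item $(B,\mu_0)$ from this law;
\item $\mu^1$ and $\mu^2$, conditionally independently, from the conditional laws of the two flows given $(B,\mu_0)$;
\item $(\xi,V)$ with conditional law $\mu_0\otimes\cW$ given the $\sigma$-algebra $\cG$ generated by $(B,\mu^1,\mu^2)$.
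\end{itemize}
Then $V$ is a Brownian motion for the filtration $(\cG\vee\cF^{\xi,V}_t)_{t\in I}$, and $X:=F(\xi,V,B)$ is adapted to it. On $[0,T]$, define
\[
\theta^i_t:=\theta(t,X,\mu^i_t),\qquad Z^i:=\cE\Big(\int_0^\cdot\theta^i_s\cdot dV_s\Big)=1+\int_0^\cdot Z^i_s\theta^i_s\cdot dV_s.
\]
By Lemma \ref{lem:ref}(a), $(B,\mu^i,\xi,V)$ has the same law as the corresponding tuple of solution $i$ under $\bQ^i$. By Lemmas \ref{lem:ref}(c) and \ref{lem:int}, the state and the density on $[0,T]$ are the same functions of this tuple on both spaces. So Lemma \ref{lem:ref}(b) carries over, and for $t\le T$,
\begin{equation}\label{eq:weights}
\mu^i_t(A)=\E[Z^i_t\1_A(X_{\cdot\wedge t})\,|\,B,\mu^i]=\E[Z^i_t\1_A(X_{\cdot\wedge t})\,|\,\cG].
\end{equation}
The second equality holds because both conditional expectations are computed by integrating $(\xi,V)$ against $\mu_0\otimes\cW$ with $(B,\mu^i)$ held fixed.

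\medskip\noindent\emph{Step 2.}
For $t\le T$, put $\delta_t:=\dtv(\mu^1_t,\mu^2_t)$ and $u(t):=\E|Z^1_t-Z^2_t|^2$. The supremum defining $\delta_t$ may be taken over a countable algebra generating the Borel sets of $\cC$. Hence $\delta_t$ is $\cG$ measurable, and \eqref{eq:weights} gives $\delta_t\le\E[\,|Z^1_t-Z^2_t|\,|\,\cG]$. By Jensen's inequality,
\begin{equation}\label{eq:tv}
\E[\delta_t^2]\le u(t).
\end{equation}
Next, $|Z^i_t|^2\le e^{K^2T}\cE(2\int_0^\cdot\theta^i_s\cdot dV_s)_t$. The last factor is a martingale started at $1$, in a filtration that contains $\cG$ at time zero. Therefore
\begin{equation}\label{eq:moment}
\E[\,|Z^i_t|^2\,|\,\cG]\le e^{K^2T},
\end{equation}
and in particular $u$ is bounded. It\^o's isometry, Assumption \ref{ass}, and then \eqref{eq:moment} and \eqref{eq:tv} give
\begin{equation}\label{eq:gronwall}
\begin{split}
u(t)&=\int_0^t\E\big|(Z^1_s-Z^2_s)\theta^1_s+Z^2_s(\theta^1_s-\theta^2_s)\big|^2\,ds\\
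&\le2\int_0^t\Big(K^2u(s)+L^2\,\E\big[|Z^2_s|^2\delta_s^2\big]\Big)\,ds
\le2\big(K^2+L^2e^{K^2T}\big)\int_0^tu(s)\,ds.
\end{split}
\end{equation}
By Gronwall's lemma, $u=0$ on $[0,T]$.

\medskip\noindent\emph{Step 3.}
By \eqref{eq:tv} and continuity, it follows that a.s.\ $Z^1=Z^2$ and $\mu^1=\mu^2$ on $[0,T]$, and then $\theta^1=\theta^2$ there too. By Lemma \ref{lem:ref} and Step 1, the joint law of solution $i$ on $[0,T]$ is that of
\[
\Big(X,\ \mu^i,\ B,\ V-\int_0^\cdot\theta^i_s\,ds,\ \xi\Big)\quad\text{on $[0,T]$, under the measure }Z^i_T\,d\bQ.
\]
This does not depend on $i$, and $T$ was arbitrary.
\end{proof}

The proof also shows that the flow contains no randomness beyond $\mu_0$ and $B$.

\begin{corollary}
Under Assumption \ref{ass}, the flow $\mu$ of any weak solution is adapted to the completed filtration of $(\mu_0,B)$. In particular, if $\xi$ is independent of $(B,\mu)$, then $\mu_t=\Law(X_{\cdot\wedge t}\,|\,\cF^B_t)$, so the solution is weak-strong in the sense of \cite[Definition 1.3]{HSS}.
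\end{corollary}

\begin{proof}
Run the preceding proof with two copies of the same solution. The variables $\mu^1_t(A)$ and $\mu^2_t(A)$ are conditionally independent given $(B,\mu_0)$ and a.s.\ equal, so their conditional variance vanishes. This is a property of the law of $(B,\mu)$, so $\mu_t(A)=\E_\bP[\mu_t(A)\,|\,\mu_0,B]$ on the original space. There the increments of $B$ after time $t$ are independent of $\cF_t$, so $B$ may be replaced by $B_{\cdot\wedge t}$ in the conditioning.
\end{proof}

\appendix
\section{Appendix}

Two textbook facts are recorded in the form used above. The first is Theorem 3.5.1 together with Corollary 3.5.13 of \cite{KS}.

\begin{theorem}[Girsanov]\label{thm:girsanov}
Let $W$ be a Brownian motion for some filtration, and let $h$ be bounded, progressively measurable and zero after time $T$. Then $D:=\cE(-\int_0^\cdot h_s\cdot dW_s)$ is a martingale, so $d\bQ:=D_T\,d\bP$ is a probability measure that agrees with $\bP$ at time zero. Under $\bQ$, the process $W+\int_0^\cdot h_s\,ds$ is a Brownian motion for the same filtration.
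\end{theorem}

\begin{lemma}[Stochastic Integrals as Limits of Sums]\label{lem:int}
Let $M$ be a continuous semimartingale whose drift and quadratic variation are absolutely continuous, and let $H$ be bounded and progressively measurable. Then, in probability,
\[
\int_0^tH_s\,dM_s=\lim_{n\to\infty}\sum_{k\ge1}\Big(n\int_{(k-1)/n}^{k/n}H_s\,ds\Big)\big(M_{t\wedge\frac{k+1}{n}}-M_{t\wedge\frac kn}\big).
\]
Consequently the integral is a.s.\ determined by $(H,M)$ on $[0,t]$, and is the same in all filtrations for which the hypotheses hold. If $H$ and $M$ are given measurable functions of time and a random element $Y$, then the integral is a.s.\ a measurable function of $Y$, and this function depends only on the law of $Y$.
\end{lemma}

\begin{proof}
The sum is $\int_0^tH^n_s\,dM_s$ for an adapted step process $H^n$ with the same bound as $H$. By Lebesgue's differentiation theorem, each path of $H^n$ converges to that of $H$ at almost every time. By dominated convergence, the drift and the quadratic variation of $\int_0^\cdot(H^n_s-H_s)\,dM_s$ at time $t$ tend to zero a.s., which gives convergence in probability. The consequences follow because the sums are explicit functions of $(H,M)$ on $[0,t]$.
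\end{proof}

\end{document}
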